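\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Nil}{\mathfrak{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\rt}{\rightarrow}
\newcommand{\image}{\operatorname{image}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\curv}{\operatorname{curv}}

\theoremstyle{plain}
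\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Powers of ideals]{Powers of ideals: rigidity, support varieties and\\ uniform Artin--Rees bounds for syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Noetherian ring and let $I$ be an ideal with a reduction generated by $s$ elements. We show that any $s+1$ large powers of $I$, taken with suitable multiplicities, form an exact sequence. Hence over every local ring the complexity and the curvature of $I^n$ are eventually constant. If $A$ is Cohen--Macaulay local of dimension at least two, we determine the sequences $\{A/I^n\}$ arising from $\m$-primary ideals, up to modules of finite projective dimension and passage to even terms. In particular, over a complete intersection of dimension at least two, every eventually constant sequence of cones is the sequence of support varieties of the powers of an ideal. This answers a question of Puthenpurakal; in dimension one the answer is negative. We also extend the uniform Artin--Rees theorem for syzygies from local rings to all quasi-excellent rings of finite dimension, with an optimal range given by the analytic spread.
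\end{abstract}
\maketitle

\section{introduction}
Let $(A,\m)$ be a Noetherian local ring of dimension $d$ with residue field $k$, and let $I$ be an ideal. For each fixed $i$ the Betti number $\beta_i(I^n)$ is a polynomial in $n$ for $n \gg 0$, see \cite{Kod}. If $I$ is $\m$-primary and $M$ is finitely generated, the same holds for the length of $\Ext^i_A(M,A/I^n)$, see \cite{Theo}. Write $\psi^I_i(M)$ for the degree of this polynomial, with $\deg 0 = -\infty$. In both results the threshold for $n$ depends on $i$. So they do not control invariants, such as complexity, which involve all $i$ at once.

Over a complete intersection the cohomology operators remove this difficulty. Puthenpurakal \cite{P} used them to show that the support variety $\V(I^n)$, and so the complexity $\cx I^n$, is constant for $n \gg 0$. Ghosh and Puthenpurakal \cite{GP} treated the complexity of the quotients $N/I^nN$. In \cite{Pu} it is shown that $\psi^I_{2i}(M)$ and $\psi^I_{2i+1}(M)$ are constant for $i \gg 0$, and that the larger value $r^I(M)$ depends on $M$ only through $\V(M)$.

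Two questions remain. Does the stability of the powers of $I$ need the complete intersection hypothesis? And which behaviours actually occur? For instance, \cite[Remark 15.5]{Pu} records as unknown whether every complete intersection of codimension $c$ has, for each $1 \leq i \leq c-1$, an ideal all of whose powers have complexity $i$.

Our first result needs no hypothesis on the singularities of the ring. For a finitely generated module $N$ let $\rho(I,N)$ be the maximum of $0$ and the Castelnuovo--Mumford regularity of $\bigoplus_{n \geq 0}I^nN$. We prove

\begin{theorem}\label{rigid}
Let $A$ be a Noetherian ring, $N$ a finitely generated $A$-module and $I$ an ideal with a reduction generated by $s \geq 1$ elements. Set $\rho = \rho(I,N)$.
\begin{enumerate}[\rm (1)]
\item For any integers $\rho < n_0 < n_1 < \cdots < n_s$ there are positive integers $b_j$ and an exact sequence
\[
0 \rt (I^{n_0}N)^{b_0} \rt (I^{n_1}N)^{b_1} \rt \cdots \rt (I^{n_s}N)^{b_s} \rt 0 .
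\]
\item Let $\Tc$ be a thick subcategory of $D^b(\operatorname{mod} A)$. If $I^nN \in \Tc$ for $s$ values of $n > \rho$, then $I^nN \in \Tc$ for all $n > \rho$. If $N/I^nN \in \Tc$ for $s+1$ values of $n > \rho$, then $N/I^nN \in \Tc$ for all $n > \rho$.
\end{enumerate}
\end{theorem}

The source of these sequences is the construction of pure resolutions by Eisenbud and Schreyer \cite{ES}. Let $\curv$ denote curvature, the exponential growth rate of Betti numbers. We obtain

\begin{corollary}\label{const}
(with hypotheses as in \ref{rigid}) Assume $A$ is local. Then each of
\[
\cx I^nN, \quad \curv I^nN, \quad \cx N/I^nN, \quad \curv N/I^nN
\]
is constant for $n \gg 0$. More precisely, each attains its maximum over $n > \rho$ at all $n > \rho$, with at most $s-1$ exceptions for the first two and at most $s$ exceptions for the last two.
\end{corollary}

Next we consider the second question. Let $A$ be Cohen--Macaulay local of dimension $d$. Let $\Ec$ be the class of finitely generated graded modules over the standard graded ring $A[T_1,\ldots,T_d]$ which are killed by a power of $\m$. For $A$-modules $U$ and $W$ write $U \prec W$ if $U$ embeds in $W$ with a cokernel of finite projective dimension. Then $U$ and $W$ are isomorphic in the singularity category of $A$. We show

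\begin{theorem}\label{real}
Let $(A,\m)$ be a Cohen--Macaulay local ring of dimension $d \geq 2$.
\begin{enumerate}[\rm (1)]
\item If $k$ is infinite, then for every $\m$-primary ideal $I$ there is $E \in \Ec$ with $E_n \prec A/I^n$ for all $n \geq 1$.
\item For every $E \in \Ec$ there is an $\m$-primary ideal $I$ with $E_{2n} \prec A/I^n$ for all $n \geq 1$.
\end{enumerate}
\end{theorem}

Part (1) is elementary, and (2) says that it is essentially the only constraint. We do not know whether $E_{2n}$ can be replaced by $E_n$. Together the two theorems give complete classifications.

\begin{corollary}\label{class}
Let $(A,\m)$ be a Cohen--Macaulay local ring of dimension $d \geq 2$.
\begin{enumerate}[\rm (1)]
\item Given modules $N_1,\ldots,N_r$ of finite length, there is an $\m$-primary ideal $I$ with $N_{\min\{n,r\}} \prec A/I^n$ for all $n \geq 1$.
\item A sequence $\{\gamma_n\}_{n \geq 1}$ equals $\{\cx I^n\}_{n \geq 1}$ for some $\m$-primary ideal $I$ if and only if it is eventually constant and each $\gamma_n$ is the complexity of a finitely generated $A$-module. The same holds for curvature.
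\end{enumerate}
\end{corollary}

\begin{corollary}\label{ci}
Let $(A,\m)$ be a complete intersection of dimension $d \geq 2$ and codimension $c$. By a cone we mean a closed cone in $\bar{k}^c$ defined over $k$.
\begin{enumerate}[\rm (1)]
\item A sequence of cones $\{X_n\}_{n \geq 1}$ equals $\{\V(I^n)\}_{n \geq 1}$ for some $\m$-primary ideal $I$ if and only if it is eventually constant.
\item Given cones $X_0,\ldots,X_{d-1}$, there is an $\m$-primary ideal $I$ such that for every finitely generated module $M$
\[
r^I(M) = \sup\{\, j \mid \V(M) \cap X_j \neq \{0\} \,\}, \quad \text{where } \sup \emptyset = -\infty.
\]
\end{enumerate}
\end{corollary}

So the question in \cite[Remark 15.5]{Pu} has a positive answer when $d \geq 2$. Example \ref{dim1} shows that the answer is negative when $d = 1$. The realization of one cone by one module is due to Bergh \cite{B} and to Avramov and Iyengar \cite{AI}. The closest analogue of these corollaries that we know is the description of the depth functions of powers of homogeneous ideals in \cite{HNTT}. There the ring varies with the function, while here the ring is given.

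\medskip
\emph{Uniform Artin--Rees bounds.} The application in \cite{Pu} is motivated by a problem of Eisenbud and Huneke \cite{EH}. Given a resolution $(F,\partial)$ of a module, it asks for one integer $h$ such that
\begin{equation}\label{ar}
I^nF_i \cap \image \partial_{i+1} \subseteq I^{n-h}\image \partial_{i+1} \quad \text{for all } n \geq h,
\end{equation}
independently of $i$. After work of Eisenbud--Huneke \cite{EH} and Striuli \cite{St}, Aberbach, Hosry and Striuli \cite{AHS} proved that over a \emph{local} ring one $h$ works for all ideals, all finitely generated modules and all $i \geq d$. For rings which are not local, Huneke \cite{Hu} conjectured that over an excellent ring of finite dimension one $h$ works for all ideals when the module and $i$ are \emph{fixed}. He proved this in many cases, and Ma, McDonald, R.G.\ and Schwede \cite{MMRS} proved it in general. We obtain uniformity in the ideal, the module, the homological degree and the prime at the same time.

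\begin{theorem}\label{unif}
Let $A$ be a Noetherian ring of finite dimension $d$ which is quasi-excellent or local. There is an integer $h$, depending only on $A$, with the following property. Let $I$ be a proper ideal and let $s \leq d$ be the largest analytic spread of $I_\p$ for a prime $\p \supseteq I$. Then for every $A$-module $M$, every $i > s$ and every $n \geq h$ the natural maps
\begin{gather*}
\Tor^A_i(M,A/I^n) \rt \Tor^A_i(M,A/I^{n-h}), \\
\Ext_A^i(A/I^{n-h},M) \rt \Ext_A^i(A/I^n,M)
\end{gather*}
are zero. In particular \eqref{ar} holds for every projective resolution of every $A$-module and all $i \geq s$.
\end{theorem}

The range $i > s$ is optimal, see \ref{sharp}, and it improves on \cite{AHS} even for local rings. The proof takes the theorems of \cite{Hu} and \cite{MMRS} as input, and does not use \cite{AHS}. We make no claim about the stronger form of \eqref{ar}, with an equality, which is studied in \cite{Pu}.

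The paper is arranged as follows. Section two collects the facts that we use. In section three we construct pure complexes over $\Z$, and in section four we prove Theorem \ref{rigid} and Corollary \ref{const}. Section five contains a lemma on linear presentations, which is used in section six to prove Theorem \ref{real}. Corollaries \ref{class} and \ref{ci} are proved in section seven, and the example in dimension one is in section eight. In section nine we prove Theorem \ref{unif}.

\section{Preliminaries}
Throughout, a power of an ideal with exponent $\leq 0$ is the unit ideal. Length is denoted by $\ell(-)$.

\begin{para}\label{rees}
Let $J = (f_1,\ldots,f_s)$ be a reduction of $I$ and let $N$ be finitely generated. Then $\bigoplus_{n \geq 0} I^nN$ is a finitely generated graded $A[T_1,\ldots,T_s]$-module, where $T_i$ acts as multiplication by $f_i$. Let $\Fc$ be its sheaf on $\Pb^{s-1}_A$. For $n > \rho(I,N)$ all local cohomology modules with support in $(T_1,\ldots,T_s)$ vanish in degree $n$. So for such $n$ we have
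\[
H^0(\Fc(n)) = I^nN \quad \text{and} \quad H^p(\Fc(n)) = 0 \ \text{ for } p > 0 .
\]
\end{para}

\begin{para}\label{hn}
A subcategory of $D^b(\operatorname{mod} A)$ is thick if it is triangulated and closed under direct summands. We use the theorem of Hopkins and Neeman \cite[Lemma 1.2]{N}: two perfect complexes with the same support generate the same thick subcategory.
\end{para}

\begin{para}\label{cxcurv}
Let $A$ be local. For $X \in D^b(\operatorname{mod} A)$ put $\beta_i(X) = \dim_k \Tor_i^A(X,k)$ and
\[
\cx X = \inf\{ b \in \N \mid \beta_i(X) = O(i^{b-1})\} \in \N \cup \{\infty\}, \qquad \curv X = \limsup_i \beta_i(X)^{1/i}.
\]
Betti numbers are additive on direct sums and subadditive on triangles. So for each $\gamma$ the conditions $\cx X \leq \gamma$ and $\curv X \leq \gamma$ define thick subcategories. Both invariants are unchanged on passing to a syzygy, and they agree on $U$ and $W$ if $U \prec W$.

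If $x \in \m$ is regular on a module $L$, there is an exact sequence
\begin{equation}\label{modx}
0 \rt \Ext_A^{*-1}(L,k) \rt \Ext_A^*(L/xL,k) \rt \Ext_A^*(L,k) \rt 0 .
\end{equation}
Suppose $A$ is Cohen--Macaulay. Given a finitely generated module, take its $d$-th syzygy and reduce modulo a system of parameters. By \eqref{modx} we get a module of finite length with the same complexity and curvature.
\end{para}

\begin{para}\label{var}
Let $A$ be a complete intersection of codimension $c$. Then $\Ext_A^*(M,k)$ is a finitely generated module over the ring $k[t_1,\ldots,t_c]$ of cohomology operators, and its annihilator defines the cone $\V(M) \subseteq \bar{k}^c$. We need the following facts; for (a)--(c) see \cite{AB}.
\begin{enumerate}[\rm (a)]
\item $\dim \V(M) = \cx M$.
\item $\V(M)$ is unchanged on passing to a syzygy, and $\V(U) = \V(W)$ if $U \prec W$.
\item $\Ext^i_A(M,N) = 0$ for $i \gg 0$ if and only if $\V(M) \cap \V(N) = \{0\}$.
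\item Every closed cone defined over $k$ is $\V(N)$ for an $A$-module $N$ of finite length.
\end{enumerate}
For (d), the cone is the variety of a finitely generated $\widehat{A}$-module by \cite{B}, \cite{AI}. By \eqref{modx} the procedure in \ref{cxcurv} replaces it by a module of finite length with the same variety.
\end{para}

\begin{para}\label{mono}
Let $A$ be Cohen--Macaulay local, let $x_1,\ldots,x_d$ be a system of parameters, and put $\q = (x_1,\ldots,x_d)$ and $R = A/\q$. Let $U \subseteq \N^d$ have finite complement and satisfy $U + \N^d \subseteq U$. Write $\fa_U = (x^\alpha \mid \alpha \in U)$.

Start with $\q^e$ for $e \gg 0$ and adjoin one monomial at a time, so as to reach first $\fa_U$ and then $A$. Each factor of this chain is a cyclic $R$-module. Since $\ell(A/\q^e)$ is $\ell(R)$ times the number of steps, each factor is isomorphic to $R$. This has two consequences.
\begin{enumerate}[\rm (a)]
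\item $A/\fa_U$ has finite projective dimension.
\item Let $U \subseteq U'$ be two such sets with $\q\fa_{U'} \subseteq \fa_U$. Then $\fa_{U'}/\fa_U$ is a free $R$-module on the $x^\alpha$ with $\alpha \in U' \setminus U$. Indeed these elements generate it, and its length is $\ell(R)\,|U' \setminus U|$.
\end{enumerate}
\end{para}

\section{Pure complexes}
The next result is the construction in \cite[\S 5]{ES}. We need it over $\Z$, so we include the proof.

\begin{lemma}\label{pure}
Let $S = \Z[T_1,\ldots,T_s]$ with $s \geq 1$, and let $d_0 < d_1 < \cdots < d_s$ be integers. There is a complex of graded free $S$-modules
\[
C \colon \quad 0 \rt S(-d_s)^{a_s} \rt \cdots \rt S(-d_1)^{a_1} \rt S(-d_0)^{a_0} \rt 0 ,
\]
with all $a_j > 0$, whose associated complex of sheaves on $\Pb = \Pb^{s-1}_{\Z}$ is exact.
\end{lemma}
\begin{proof}
We may assume $d_0 = 0$. Put $m_r = d_r - d_{r-1} - 1$ and $Y = \Pb^{m_1}_\Z \times \cdots \times \Pb^{m_s}_\Z$, and let $\pi \colon \Pb \times Y \rt \Pb$ be the projection. Regard the homogeneous coordinates of the $s+1$ factors as the coefficients of polynomials in one variable, of degrees at most $s-1, m_1,\ldots,m_s$. The product of these polynomials has $s + \sum m_r = d_s$ coefficients. They are sections of $\Oc(1,\ldots,1)$. They have no common zero, since a product of non-zero polynomials over a field is non-zero. So their Koszul complex is exact. After a twist we get an exact complex $\Kc$ with
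\[
\Kc_i = \big(\Oc_\Pb(-i) \boxtimes \Oc(d_0 - i) \boxtimes \cdots \boxtimes \Oc(d_{s-1} - i)\big)^{\binom{d_s}{i}}, \qquad 0 \leq i \leq d_s .
\]

If $d_{r-1} < i < d_r$, then $\Oc(d_{r-1} - i)$ has no cohomology on $\Pb^{m_r}_\Z$. So $R\pi_*\Kc_i = 0$. Now let $i = d_j$. The line bundle on $\Pb^{m_r}_\Z$ has cohomology only in degree $m_r$ if $r \leq j$, and only in degree $0$ if $r > j$. These cohomology groups are free and non-zero. So $R\pi_*\Kc_{d_j}$ is $\Oc_\Pb(-d_j)^{a_j}$ with $a_j > 0$, placed in cohomological degree $m_1 + \cdots + m_j = d_j - j$.

Filter $\Kc$ by the subcomplexes $\Kc_{\leq d_j}$. The direct image of the $j$-th quotient is $\Oc_\Pb(-d_j)^{a_j}[j]$. Thus the first page of the spectral sequence has a single non-zero row, which is a complex with terms $\Oc_\Pb(-d_j)^{a_j}$. This complex is exact because $R\pi_*\Kc = 0$. Its differentials are matrices of forms in $T_1,\ldots,T_s$, and they define $C$.
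\end{proof}

\section{Proof of Theorem \ref{rigid}}
In this section we give
\begin{proof}[Proof of Theorem \ref{rigid}]
Use the notation of \ref{rees}.

(1) Take $C$ from Lemma \ref{pure} with $d_j = -n_{s-j}$, and put $b_j = a_{s-j}$. A bounded exact complex of vector bundles is locally split. So the complex of sheaves of $C$ stays exact when we pull it back to $\Pb^{s-1}_A$ and tensor it with $\Fc$. We get an exact sequence
\[
0 \rt \Fc(n_0)^{b_0} \rt \Fc(n_1)^{b_1} \rt \cdots \rt \Fc(n_s)^{b_s} \rt 0 .
\]
By \ref{rees} its terms have no higher cohomology. Taking global sections gives (1).

(2) Each term of a bounded exact sequence lies in the thick subcategory generated by the other terms. As all $b_j$ are positive, the first assertion follows from (1).

For the second, let $\mathbf{n} = \{n_0 < \cdots < n_s\}$ be a set of integers greater than $\rho$. Let $P_{\mathbf n}$ be the complex of free $A$-modules obtained from $C$ by substituting $f_i$ for $T_i$. It is exact at primes not containing $J$, since the complex of sheaves of $C$ is locally split exact. Its differentials have entries in $J$, so it is not exact at primes containing $J$. Thus its support is $V(I)$, whatever $\mathbf n$ is.

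The sequence in (1) is an exact subcomplex of $P_{\mathbf n} \otimes_A N$. So $P_{\mathbf n} \otimes_A N$ is quasi-isomorphic to a complex
\begin{equation}\label{quot}
0 \rt (N/I^{n_0}N)^{b_0} \rt \cdots \rt (N/I^{n_s}N)^{b_s} \rt 0 .
\end{equation}
Suppose $N/I^nN \in \Tc$ for all $n \in \mathbf n$. Then $P_{\mathbf n} \otimes_A N \in \Tc$. The perfect complexes $P$ with $P \otimes_A N \in \Tc$ form a thick subcategory. So by \ref{hn} we have $P_{\mathbf n'} \otimes_A N \in \Tc$ for every other such set $\mathbf n'$. Given $n > \rho$ outside $\mathbf n$, let $\mathbf n'$ consist of $n$ and $s$ elements of $\mathbf n$. Then \eqref{quot} for $\mathbf n'$ shows that $N/I^nN \in \Tc$.
\end{proof}

We now give
\begin{proof}[Proof of Corollary \ref{const}]
Let $\delta$ be $\cx$ or $\curv$. Choose any $s$ distinct integers greater than $\rho$, and let $\gamma$ be the largest value of $\delta(I^nN)$ among them. By \ref{cxcurv} and Theorem \ref{rigid}(2) we have $\delta(I^nN) \leq \gamma$ for all $n > \rho$. So the maximum over $n > \rho$ exists, and it is attained on every set of $s$ such integers. Hence there are at most $s-1$ exceptions. For $N/I^nN$ argue in the same way with $s+1$ integers.
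\end{proof}

The same proof applies to any invariant whose sublevel sets are thick. Examples are the growth rates of Bass numbers and the finiteness of Gorenstein dimension. We also get a version of \cite[Theorem 8.2]{Pu} for all Gorenstein rings.

\begin{corollary}
Let $A$ be Gorenstein local and let $I$ be an $\m$-primary ideal with a reduction generated by $s \geq 1$ elements. Set $\rho = \rho(I,A)$. For a finitely generated module $M$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\psi^I_i(M) = -\infty$ for all $i \gg 0$.
\item There are $s$ values of $n > \rho$ for which $\Ext^i_A(M,A/I^n) = 0$ for all $i \gg 0$.
\item There is $i_0$ such that $\Ext^i_A(M,A/I^n) = 0$ for all $i \geq i_0$ and all $n > \rho$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (iii) implies (i) and (ii). For $i > d$ we have $\Ext^i_A(M,A/I^n) \cong \Ext^{i+1}_A(M,I^n)$. Let $i > d + s$. Dimension shifting in Theorem \ref{rigid}(1) shows the following: if there are $s$ values $n' > \rho$ with $\Ext^j_A(M,A/I^{n'}) = 0$ whenever $|j - i| \leq s$, then $\Ext^i_A(M,A/I^n) = 0$ for all $n > \rho$. Under (i) or (ii) such values exist for every large $i$.
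\end{proof}

\section{A Lemma}
We need to replace an arbitrary graded module by one with a linear presentation, without changing its components except by free modules. The idea of encoding a module with complicated syzygies in an ideal is in the spirit of Ullery's construction \cite{U}.

\begin{lemma}\label{linear}
Let $R$ be a Noetherian ring and $S = R[T_1,\ldots,T_d]$ with $d \geq 2$. Let $E$ be a finitely generated graded $S$-module with $E_n = 0$ for $n \leq 0$. Then $E$ is a graded submodule of a module $E' = S(-1)^m/K$, with $m \geq 1$, such that
\begin{enumerate}[\rm (a)]
\item $K$ is generated in degrees at most $2$;
\item $(E'/E)_n$ is a free $R$-module for every $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $E = F/L$ with $F = \bigoplus_{j=1}^{p} S(-e_j)$, where $p \geq 1$ and all $e_j \geq 1$. Embed $F$ in $F' = S(-1)^p$ by multiplying the $j$-th summand by $T_1^{e_j - 1}$. Then $E \subseteq E'' = F'/L$, and $E''/E = F'/F$ has free components. It remains to remove the relations of large degree.

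Let $z \in L$ be homogeneous of degree $g \geq 3$ and put $\fa = (T_1,\ldots,T_d)^{g-2}$. This ideal has a linear presentation defined over $\Z$, with the monomials of degree $g-2$ as generators. Since $T_1,T_2$ is a regular sequence, $\Hom_S(\fa,S) = S$. Dualizing the presentation and twisting gives an exact sequence
\[
0 \rt S(-g) \xrightarrow{\ \iota\ } S(-2)^u \xrightarrow{\ \varphi\ } S(-1)^v ,
\]
where $\iota(1)$ is the vector of all monomials of degree $g-2$. This holds for every coefficient ring. So in each degree $\varphi$ is an integer matrix with the same rank over all fields. Hence the components of $\coker \varphi$ are free over $R$. The coordinates of $z \in F'$ are forms of degree $g-1$. So there is a homogeneous map $\lambda \colon S(-2)^u \rt F'$ with $\lambda\iota(1) = z$.

Choose a finite set of homogeneous generators of $L$, and let $L_0$ be generated by those of degree at most $2$. Apply the above to each of the others and take direct sums. We get maps $\varphi \colon G \rt H$ and $\lambda \colon G \rt F'$, where $G$ is a sum of copies of $S(-2)$ and $H$ is a sum of copies of $S(-1)$. They satisfy $L = L_0 + \lambda(\ker\varphi)$. Put
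\[
K = L_0 + \image(\lambda,\varphi) \subseteq F' \oplus H, \qquad E' = (F' \oplus H)/K .
\]
Then (a) holds and $K \cap F' = L$. So there is an exact sequence
\[
0 \rt E'' \rt E' \rt \coker\varphi \rt 0,
\]
and (b) follows.
\end{proof}

\section{Proof of Theorem \ref{real}}
The ideals below have reduction number at most one. They are modelled on the links of parameter ideals, compare \cite{CPV}.

\begin{proof}[Proof of Theorem \ref{real}]
(1) Let $J$ be a minimal reduction of $I$. It is generated by a regular sequence $f_1,\ldots,f_d$. Choose $r$ with $I^{r+1} = JI^r$. Then $I^n \subseteq J^{n-r}$ for all $n$. Put $E = \bigoplus_{n \geq 0} J^{n-r}/I^n$, with $T_i$ acting as multiplication by $f_i$. This module is finitely generated and killed by $J^r$, so $E \in \Ec$. The cokernel of $E_n \subseteq A/I^n$ is $A/J^{n-r}$, which has finite projective dimension.

(2) Choose a system of parameters $x_1,\ldots,x_d$ which kills $E$. Put $\q = (x_1,\ldots,x_d)$, $R = A/\q$ and $S = R[T_1,\ldots,T_d]$. We may replace $E$ by $E_{\geq 1}$. Take $E \subseteq E' = S(-1)^m/K$ as in Lemma \ref{linear}. Since $R$ has finite projective dimension over $A$, we have $E_n \prec E'_n$ for all $n$. The relation $\prec$ is transitive, so it suffices to find $I$ with $E'_{2n} \prec A/I^n$.

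Put $y_i = x_i^{2m}$ and
\[
\mu_j = x_1^{2m-j}x_2^{m+j-1} \qquad (1 \leq j \leq m).
\]
Consider the ideals
\[
J = (y_1,\ldots,y_d), \quad \mathfrak{b} = (\mu_1,\ldots,\mu_m), \quad D = J + \mathfrak{b}, \quad D' = J + \q\mathfrak{b}.
\]
The exponents of $x_1$ and $x_2$ in each $\mu_j$ lie between $m$ and $2m-1$. In particular
\begin{equation}\label{bsq}
\mathfrak{b}^2 \subseteq (y_1y_2) \subseteq J^2 .
\end{equation}

Claim-1: There is an isomorphism of graded $S$-modules
\[
\bigoplus_{e \geq 1} J^{e-1}D/J^{e-1}D' \cong S(-1)^m ,
\]
where $T_i$ acts on the left as multiplication by $y_i$.

We have $\q D \subseteq D'$ and $J \subseteq D'$. So the quotient in degree $e$ is an $R$-module generated by the monomials $y^\alpha\mu_j$ with $|\alpha| = e-1$. These are distinct, since the exponents of $\mu_j$ are less than $2m$. Suppose one of them is divisible, as a formal monomial, by $y^\beta\nu$, where $|\beta| = e-1$ and $\nu$ is one of the generators $y_i$, $x_i\mu_{j'}$ of $D'$. The same bound on exponents gives $\beta \leq \alpha$. So $\beta = \alpha$ and $\nu$ divides $\mu_j$. This is impossible, because no $y_i$ divides $\mu_j$ and all the $\mu_j$ have the same degree. By \ref{mono}(b) the $y^\alpha\mu_j$ form a basis over $R$. This proves the claim.

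Identify the two modules in Claim-1. Let $I$ be the ideal with
\[
JD' \subseteq I \subseteq JD \quad \text{and} \quad I/JD' = K_2 .
\]
It is $\m$-primary, as $J^2 \subseteq I \subseteq J$.

Claim-2: $I^2 = J^2I$.

We have $J^2 \subseteq I \subseteq J^2 + J\mathfrak{b}$. So $I = J^2 + I'$ with $I' = I \cap J\mathfrak{b}$. By \eqref{bsq} we get $I'^2 \subseteq J^2\mathfrak{b}^2 \subseteq J^4 \subseteq J^2I$. The claim follows.

Hence $I^n = J^{2n-2}I$ for all $n \geq 1$. So $J^{2n-1}D' \subseteq I^n \subseteq J^{2n-1}D$, and
\[
I^n/J^{2n-1}D' = S_{2n-2}K_2 = K_{2n} .
\]
The last equality holds because $K$ is generated in degrees at most $2$. Thus $J^{2n-1}D/I^n \cong E'_{2n}$, and we have an exact sequence
\[
0 \rt E'_{2n} \rt A/I^n \rt A/J^{2n-1}D \rt 0 .
\]
The last term has finite projective dimension by \ref{mono}(a).
\end{proof}

\section{Proofs of Corollaries \ref{class} and \ref{ci}}
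For a module $N$ of finite length and $0 \leq j \leq d$, let $N[T_1,\ldots,T_j] \in \Ec$ be the usual polynomial module, with $T_{j+1},\ldots,T_d$ acting as zero.

\begin{proof}[Proof of Corollary \ref{class}]
(1) Put
\[
E = N_r[T_1](-2r) \oplus \bigoplus_{n=1}^{r-1} N_n(-2n).
\]
Then $E_{2n} = N_{\min\{n,r\}}$ for $n \geq 1$. Apply Theorem \ref{real}(2).

(2) The condition is necessary by Corollary \ref{const}. Conversely, suppose $\gamma_n = \gamma_r$ for $n \geq r$. By \ref{cxcurv} there are modules $N_1,\ldots,N_r$ of finite length with $\cx N_n = \gamma_n$. For the ideal in (1) we get $\cx I^n = \cx A/I^n = \gamma_n$ for all $n \geq 1$. The proof for curvature is the same.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ci}]
(1) The condition is necessary by \cite{P}; see also \cite[8.1]{Pu}. Conversely, suppose $X_n = X_r$ for $n \geq r$. By \ref{var}(d) choose $N_1,\ldots,N_r$ of finite length with $\V(N_n) = X_n$. Then apply Corollary \ref{class}(1) and \ref{var}(b).

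(2) Choose $N_j$ of finite length with $\V(N_j) = X_j$. Apply Theorem \ref{real}(2) to $E = \bigoplus_{j=0}^{d-1}N_j[T_1,\ldots,T_{j+1}]$. As $A$ is Gorenstein, a module of finite projective dimension has injective dimension at most $d$. So for $i > d+1$ and $n \geq 1$ we have
\[
\ell(\Ext^i_A(M,A/I^n)) = \ell(\Ext^i_A(M,E_{2n})) = \sum_{j=0}^{d-1}\binom{2n+j}{j}\,\ell(\Ext^i_A(M,N_j)) .
\]
Thus $\psi^I_i(M) = \sup\{ j \mid \Ext^i_A(M,N_j) \neq 0\}$ for such $i$. It follows that $r^I(M)$ is the supremum of those $j$ for which $\Ext^i_A(M,N_j) \neq 0$ for infinitely many $i$. Now use \ref{var}(c).
\end{proof}

\section{an example}
The hypothesis $d \geq 2$ cannot be dropped, even for the first power of an ideal.

\begin{example}\label{dim1}
Let $c \geq 6$ and $(Q,\n) = \mathbb{C}[[x_0,\ldots,x_c]]$. Let $f_1,\ldots,f_c$ be general quadratic forms and put $A = Q/(f_1,\ldots,f_c)$. This is a reduced complete intersection of dimension one and codimension $c$. \emph{No $\m$-primary ideal of $A$ has complexity one.}

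The quadratic forms of rank at most $4$ in $c+1$ variables form a cone of codimension $\binom{c-2}{2} \geq c$. So every non-zero linear combination of the $f_i$ has rank at least $5$.

Suppose $\cx I = 1$. After a linear change of the $f_i$ we may assume that $\Ext^*_A(I,k)$ is finitely generated over $k[t_1]$. By \cite[Theorem 4.2]{AGP} this means that $I$ has finite projective dimension over $Q' = Q/(f_2,\ldots,f_c)$. The ring $Q'$ has depth two. The module $I$ has depth one and is killed by $f_1$. So there is a minimal resolution
\[
0 \rt Q'^{\,m} \xrightarrow{\ \phi\ } Q'^{\,m} \rt I \rt 0 .
\]
Here $m \geq 2$, since a principal $\m$-primary ideal is free.

The elements $\det\phi$ and $f_1$ are non-zerodivisors of $Q'$ with the same radical. Let $\p$ be a prime of height one containing them. As $A$ is reduced, $Q'_\p$ is a discrete valuation ring with uniformizer $f_1$, and $I_\p = A_\p$ has length one. So $\det\phi$ also has valuation one at $\p$. Since $Q'$ is Cohen--Macaulay, it follows that $(\det\phi) = (f_1)$.

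Lift $\phi$ to a matrix $\Phi$ with entries in $\n$. Then $\det\Phi = uf_1 + \sum_{i \geq 2}a_if_i$ with $u$ a unit. So the part of $\det\Phi$ of degree two is a non-zero linear combination of the $f_i$. This forces $m = 2$. But then this part is a $2 \times 2$ determinant of linear forms, and so it has rank at most $4$. This is a contradiction.
\end{example}

\section{Proof of Theorem \ref{unif}}

\begin{para}\label{input}
We use the following results of \cite{MMRS}. Let $B$ be a quasi-excellent ring of finite dimension.
\begin{enumerate}[\rm (a)]
\item For finitely generated modules $L \subseteq F$ there is $e$ such that $\fa^nF \cap L \subseteq \fa^{n-e}L$ for all ideals $\fa$ and all $n$.
\item If $B$ is reduced, there is $e$ such that $\overline{\fa^n} \subseteq \fa^{n-e}$ for all ideals $\fa$ and all $n$.
\end{enumerate}
For algebras of finite type over a complete local ring these are theorems of Huneke \cite[4.12, 4.13]{Hu}, and this case suffices when $A$ is local. Every ideal of a localization of $B$ is extended from $B$. So the same constants work in all localizations.
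\end{para}

It is familiar from the theory of derived completion that Koszul homology can be controlled by the Artin--Rees lemma over a polynomial ring; see \cite[\S 3.4]{BS}. The point below is to keep the complex fixed and to put the generators of the varying ideal into the ideal $(T_1 - f_1,\ldots,T_s - f_s)$, so that \ref{input}(a) applies. The resulting complexes $P_n$ play the role of the Buchsbaum--Eisenbud complexes in \cite{MMRS}.

We now give
\begin{proof}[Proof of Theorem \ref{unif}]
The vanishing of the two maps can be checked after localization and faithfully flat base change. If $A$ is local we pass to its completion. So we may assume that $A$ is quasi-excellent.

Put $B = A[X]$. Let $\Nil$ be its nilradical, say $\Nil^w = 0$. For $s \leq d$ let $K^{(s)}$ be the Koszul complex on $T_1,\ldots,T_s$ over $B[T_1,\ldots,T_s]$. Choose one integer $e \geq 1$ which works
\begin{itemize}
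\item in \ref{input}(b) for $B/\Nil$,
\item in \ref{input}(a) for $\Nil \subseteq B$, and
\item in \ref{input}(a) for the boundaries in each term of each $K^{(s)}$.
\end{itemize}
Set $h = (2w + d)e$. This depends only on $A$.

Let $I$ and $s$ be as in the theorem, and let $n > h$; the case $n = h$ is trivial. Fix a prime $\p \supseteq I$ and put $R = B_{\p B}$. This local ring is faithfully flat over $A_\p$ and has infinite residue field. We write $I$ for $IR$. It has a reduction $J = (f_1,\ldots,f_s)$. We show that in the derived category of $R$ the natural map $R/I^n \rt R/I^{n-h}$ factors through a complex of finite free modules in homological degrees $0,\ldots,s$. This gives the vanishing of both maps for $i > s$.

Claim-1: $I^a \subseteq J^{a - 2we}$ for all $a$.

The ideal $I^a$ is integral over $J^a$. So $I^a \subseteq J^{a-e} + \Nil R$ by \ref{input}(b). As $J \subseteq I$, it follows that
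\[
I^a \subseteq J^{a-e} + (\Nil R \cap I^{a-e}) \subseteq J^{a-2e} + I^{a-2e}\Nil .
\]
By induction $I^a \subseteq J^{a - 2je} + I^{a - 2je}\Nil^j$ for all $j \geq 1$. Take $j = w$.

Now put $S = R[T_1,\ldots,T_s]$ and $\fa = (T_1 - f_1,\ldots,T_s - f_s)$. Let $K$ be the Koszul complex on $T_1,\ldots,T_s$ over $S$. For $a \geq 1$ set
\[
P_a = K/\fa^aK .
\]
The $R$-module $S/\fa^a$ is free of finite rank. So $P_a$ is a complex of finite free $R$-modules in degrees $0,\ldots,s$. Furthermore $H_0(P_a) = S/((T_1,\ldots,T_s) + \fa^a) = R/J^a$.

Claim-2: For $a > e$ the natural map $P_a \rt P_{a-e}$ is zero on $H_i$ for all $i \geq 1$.

A cycle of $P_a$ in degree $i$ is represented by $z \in K_i$ with $\partial z \in \fa^aK_{i-1}$. The complex $K$ is a localization of $K^{(s)}$. So by the choice of $e$ we have $\partial z = \partial z'$ for some $z' \in \fa^{a-e}K_i$. Since $H_i(K) = 0$, the cycle $z - z'$ is a boundary. Thus $z$ is a boundary in $P_{a-e}$.

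Claim-3: For $a > se$ the natural map $R/J^a \rt R/J^{a - se}$ factors through $P_{a - se}$.

Let $\tau_{\geq j}$ be the truncation which keeps the homology in degrees at least $j$. Put $Z_j = \tau_{\geq 1}P_{a - je}$ for $0 \leq j \leq s$. By Claim-2 the maps $Z_j \rt Z_{j+1}$ are zero on homology. We show by induction that $Z_0 \rt Z_j$ factors through $\tau_{\geq j+1}Z_j$. This is clear for $j = 0$. The composite
\[
\tau_{\geq j+1}Z_j \rt \tau_{\geq j+1}Z_{j+1} \rt H_{j+1}(Z_{j+1})[j+1]
\]
factors through the map induced on $H_{j+1}$, so it is zero. Hence the first arrow lifts to $\tau_{\geq j+2}Z_{j+1}$, which completes the induction.

As $\tau_{\geq s+1}Z_s = 0$, the composite $Z_0 \rt P_a \rt P_{a-se}$ is zero. By the triangle $Z_0 \rt P_a \rt R/J^a \rt Z_0[1]$, the map $P_a \rt P_{a - se}$ factors through a map $R/J^a \rt P_{a-se}$. On $H_0$ this map is the natural surjection. A morphism between modules in the derived category is determined by its effect on $H_0$. The claim follows.

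Take $a = n - 2we$, so that $a - se \geq n - h \geq 1$. By Claims 1 and 3 the natural map is the composite
\[
R/I^n \rt R/J^a \rt P_{a - se} \rt R/J^{a-se} \rt R/I^{n-h} .
\]
This is the required factorization.

Finally let $(F,\partial)$ be a projective resolution of an $A$-module $M$, and put $L = \image\partial_{i+1}$. There are isomorphisms
\[
\Tor^A_{i+1}(M,A/I^n) \cong (I^nF_i \cap L)/I^nL ,
\]
compatible with the natural maps as $n$ varies. So the vanishing of the map on $\Tor_{i+1}$ is exactly \eqref{ar}.
\end{proof}

\begin{remark}\label{sharp}
The range $i > s$ cannot be enlarged. Let $A$ be local and let $I$ be generated by a regular sequence $x_1,\ldots,x_s$ with $s \geq 1$. Put $M = A/(x_1^t,\ldots,x_s^t)$. For $n \geq t$ the Koszul complex gives $\Tor^A_s(M,A/I^n) = I^{n-t}/I^n$. So the map to $\Tor^A_s(M,A/I^{n-h})$ is non-zero whenever $t > h$ and $n \geq t + h$.
\end{remark}

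\end{document}
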